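\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\Ed{\mathbb{E}}
\def\E{\mathcal{E}}
\def\Pu{\mathcal{P}}
\def\Ha{\mathcal{H}^1}
\def\M{\mathcal{M}_+}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}
\def\e{\mathbf{e}}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\begin{document}

\centerline{\Large Continuum Limits of the Discrete Network Formation Problem}
\centerline{\Large for Convex and Concave Metabolic Costs}
\vskip 7mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We determine the continuum limit of the Hu--Cai network energy on equidistant rectangular grids in two and three dimensions, for every metabolic exponent $\gamma>0$ and every background conductivity $r\ge0$. We prove $\Gamma$-convergence and convergence of global minimizers, with no diffusive regularization. Haskovec, Kreusser and Markowich treated the planar case with $\gamma>1$ and $r>0$. For $\gamma<1$ the energy has to be rescaled, and in dimension $d$ its limit changes type at $\gamma=(d-1)/(d+1)$. Above this value it is an anisotropic branched transport energy. At and below it, it is a local functional of the density of the network, with explicit exponents. The results extend to all $d\ge4$, except for the single exponent $\gamma=(d-3)/(d-1)$ when $r>0$.
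\vskip 5mm

\noindent{\bf Math. Class. No.:} 49J45; 92C42; 49Q20

\section{Introduction}

The subject of this paper is the behavior of the network formation model of Hu and Cai \cite{HC} under mesh refinement. Let $d\ge2$ and divide $\Omega=[0,1]^d$ into cubic cells $\Omega_i$ of side $h=1/N$, indexed by $i\in\V=\{0,\dots,N-1\}^d$. The node $i$ is placed at the center $x_i$ of $\Omega_i$. The set $\Ed$ consists of the edges $e=(i,i+\e_k)$ between neighboring nodes, and $x_e$ is the midpoint of $e$. A \emph{flux} is a vector $(Q_e)_{e\in\Ed}$, counted positively in the directions $\e_k$, and $(\dv Q)_i$ is its net outflow from $i$. We identify functions on $\V$ with cellwise constant functions on $\Omega$, and assume throughout that the sources and sinks satisfy
\begin{equation}\label{assS}
 \sum_{i\in\V}S^h_i=0,\qquad S^h\to S\quad\mbox{in }L^2(\Omega)\mbox{ as }h\to0 .
\end{equation}
Given conductivities $C_e\ge0$ and a background conductivity $r\ge0$, the flux $Q=Q[C]$ is determined, together with pressures $P_i$, by the Kirchhoff law
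\begin{equation}\label{K}
 Q_e=(r+C_e)\frac{P_i-P_j}{h}\quad\mbox{for }e=(i,j),\qquad \dv Q=hS^h .
\end{equation}
The energy is the sum of a pumping term and a metabolic term,
\begin{equation}\label{Eh}
 E^h[C]=\Pu^h[C]+\frac\nu\gamma h^d\sum_{e}(r+C_e)^\gamma,\qquad
 \Pu^h[C]=h^d\sum_{e}\frac{Q_e^2}{r+C_e},
\end{equation}
with $\nu,\gamma>0$. Here $0/0=0$, and $\Pu^h[C]=+\infty$ if \eqref{K} has no solution. The original model has $r=0$.

Haskovec, Kreusser and Markowich \cite{HKM} proved that for $d=2$, $r>0$ and $\gamma>1$ these energies $\Gamma$-converge in the norm topology of $L^\gamma$ to
\begin{equation}\label{EHKM}
 \sum_{k=1}^d\int_\Omega (r+c_k)(\partial_kp)^2+\frac\nu\gamma(r+c_k)^\gamma\d x,
 \qquad -\sum_{k=1}^d\partial_k\big((r+c_k)\partial_kp\big)=S,
\end{equation}
with no-flux boundary conditions. They obtained convergence of minimizers after adding a diffusive term. Their nodes are the corners of the cells. Passing to our convention multiplies the sources and the energy by factors tending to one, and their sources satisfy \eqref{assS}. The exponents that arise in applications are not covered by their theorem: $\gamma=1/2$ for blood vessels, and $1/2\le\gamma\le1$ for leaf venation \cite{HC}.

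For $\gamma\ge1$ we show that neither $r>0$ nor diffusion is needed (Theorem \ref{thm:convex}). Our main results concern $\gamma<1$. In this range $\min E^h$ tends to $d\nu r^\gamma/\gamma$ whatever the sources are, and the network is only visible at the next order. We put
\[
 \alpha=\frac{2\gamma}{1+\gamma},\quad \chi=(d-1)(1-\alpha),\quad \zeta=(d-1)(1-\gamma),\quad
 \gamma_1=\frac{d-1}{d+1},\quad \gamma_2=\frac{d-3}{d-1},
\]
take the exponent $\beta$ and the energy scale $\lambda_h$ from Table \ref{tab}, and set
\[
 \eta=1-\beta/2,\qquad \mu=\eta/(1-\eta)=(2-\beta)/\beta .
\]
Note that $\chi-\alpha$ has the sign of $\gamma_1-\gamma$. Since $\gamma_2\le0$ for $d\le3$, the first four rows of the table are exhaustive in two and three dimensions. The case $d\ge4$, $r>0$, $\gamma=\gamma_2$ is \emph{not} settled here and is excluded throughout; see Remark \ref{rem:open}.

\begin{table}[ht]
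\caption{The regimes for $0<\gamma<1$.}\label{tab}
\begin{tabular}{lllll}
\hline
Exponent & Background & $\beta$ & $\lambda_h$ & Limit\\
\hline
$\gamma_1<\gamma<1$ & $r\ge0$ & $\alpha$ & $h^\chi$ & \eqref{Ebr}\\
$\gamma=\gamma_1$ & $r\ge0$ & $\alpha$ & $h^\beta\log(1/h)$ & \eqref{Eloc}\\
$\gamma<\gamma_1$ & $r=0$ & $\alpha$ & $h^\beta$ & \eqref{Eloc}\\
$\gamma_2<\gamma<\gamma_1$ & $r>0$ & $2\zeta/(2+\zeta)$ & $h^\beta$ & \eqref{Eloc}\\
$\gamma<\gamma_2$ & $r>0$ & $1$ & $h$ & \eqref{Eloc}\\
\hline
\end{tabular}
\end{table}

We describe a network by the distribution of its metabolic cost,
\[
 m^h[C]=\frac{h^d}{\gamma\lambda_h}\sum_e\big((r+C_e)^\gamma-r^\gamma\big)\delta_{x_e},
\]
which determines $C$. Let $\M(\Omega)$ be the space of finite nonnegative measures with the (metrizable) weak-$*$ topology. The rescaled energy is
\begin{equation}\label{resc}
 \E^h[m]=\frac1{\lambda_h}\Big(E^h[C]-\frac\nu\gamma h^d|\Ed|r^\gamma\Big)=\frac{\Pu^h[C]}{\lambda_h}+\nu\, m(\Omega)
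 \qquad\mbox{if }m=m^h[C],
\end{equation}
and $\E^h[m]=+\infty$ for all other $m\in\M(\Omega)$. For $\gamma_1<\gamma<1$ its $\Gamma$-limit is (Theorem \ref{thm:br})
\begin{equation}\label{Ebr}
 \E[m]=\inf_{q\in\A}\int_\Sigma\frac{\theta^2\,|\tau|_1^{1+1/\gamma}}{(\gamma\rho_\Sigma)^{1/\gamma}}\d\Ha+\nu\,m(\Omega).
\end{equation}
Here $\A$ is the set of finite vector measures $q=\theta\tau\Ha|_\Sigma$ with $\dv q=S\mathbf 1_\Omega$ in $\R^d$ and $\int_\Sigma\theta^\alpha\d\Ha<\infty$, where $\Sigma\subset\Omega$ is countably $1$-rectifiable, $\tau$ is a unit tangent and $\theta>0$. Moreover, $|\tau|_1=\sum_k|\tau_k|$, and $\rho_\Sigma$ is the density of the absolutely continuous part of $m$ with respect to $\Ha|_\Sigma$. For $\gamma\le\gamma_1$ the $\Gamma$-limit is (Theorem \ref{thm:loc})
\begin{equation}\label{Eloc}
 \E[m]=K_*\int_\Omega\frac{S^2}{\rho^{\,\mu}}\d x+\nu\,m(\Omega),
\end{equation}
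where $\rho$ is the Lebesgue density of $m$ and $K_*=K_*(d,\gamma,r)\in(0,\infty)$ is given by a cell problem. Thus the Poisson equation disappears in the limit, and the cost of optimal networks is distributed proportionally to $|S|^\beta$. In the plane the transition takes place at $\gamma=1/3$. In space it takes place at $\gamma=1/2$, the exponent of blood vessels.

The proof for $\gamma<1$ has three steps:
\begin{enumerate}
\item Let the metabolic coefficient depend on $x$, and reduce $\Gamma$-convergence to the asymptotics of weighted flux problems (Section \ref{sec:reform}).
\item For $\gamma>\gamma_1$, pass to the limit in the fluxes by slicing along the grid (Section \ref{sec:br}).
\item For $\gamma\le\gamma_1$, find the asymptotic cost of draining a uniform source, using an exact coarse-graining inequality (Section \ref{sec:cell}), and localize (Section \ref{sec:loc}).
\end{enumerate}
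We refer to \cite{DM} for the standard properties of $\Gamma$-convergence.

We close with the related literature. After \cite{HKM}, limits on planar triangulations were studied formally in \cite{HMP} and, with a scalar permeability, in \cite{HMZ}. Alves and Haskovec \cite{AH} proved Mosco convergence on dense graphs for $\gamma\ge1$ without a positive lower bound on the conductivities. Section \ref{sec:convex} borrows their use of duality and positive regularization. The reduction to the flux cost $|Q|^\alpha$ for $r=0$ is known \cite{BM,BHMR}. For this cost, with a uniform source and one outlet, Balister et al.\ \cite{OCN} determined the minimal energy on the grid up to constant factors. The threshold $\gamma=\gamma_1$, that is, $\alpha=1-1/d$, and the dyadic trees used below come from branched transport \cite{Xia}. See \cite{DS} for the role of the dimension $1/(1-\alpha)$ and \cite{BeM} for anisotropic costs. Limits of the type \eqref{Eloc} occur for compliance problems with long Dirichlet networks \cite{BS} and in branched quantization \cite{PP}, and we follow the localization scheme customary in such problems. We are not aware of an earlier $\Gamma$-limit of \eqref{K}--\eqref{Eh} for $\gamma<1$.

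\section{Auxiliary Lemmas}

The notation $\lesssim$ and $\asymp$ hides constants that depend only on $d,\gamma,r$ and other fixed data. We first recall the Thomson and Dirichlet principles; see \cite[Lemmas 7 and 10]{AHN} for degenerate conductivities. With $t^2/0=+\infty$ for $t\ne0$, they read
\begin{equation}\label{TD}
 \Pu^h[C]=\min_{\dv Q=hS^h}h^d\sum_e\frac{Q_e^2}{r+C_e}
 =\sup_{\Phi}\,h^d\bigg(2\sum_iS^h_i\Phi_i-\sum_{e=(i,j)}(r+C_e)\frac{(\Phi_i-\Phi_j)^2}{h^2}\bigg).
\end{equation}
In particular, $\Pu^h$ is nonincreasing and lower semicontinuous, so that $E^h$ has global minimizers.

In the next two lemmas, $B\subset\Z^d$ is a rectangular box with lower corner $o$ and at most $n$ nodes per side, and $s:B\to\R$. A flux on $B$ uses only edges with both ends in $B$. The norms $\|\cdot\|_1$, $\|\cdot\|_2$ refer to the counting measure.

\begin{lemma}\label{lem:poinc}
If $\sum s_i=0$, there is a flux $Q$ on $B$ with $\dv Q=s$ and $\|Q\|_2\le n\|s\|_2$.
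\end{lemma}

\begin{proof}
Take the Kirchhoff flux for unit conductivities. The spectral gap of the graph Laplacian of $B$ is at least $4\sin^2(\pi/2n)\ge n^{-2}$.
\end{proof}

Consider the dyadic cubes of $\Z^d$ anchored at $o$. For $1\le2^j<n$, let the flux $T_j$ carry the sum of $s$ over each cube of side $2^j$ from the lower corner of that cube to the lower corner of its parent, along a shortest path. The \emph{tree flux} $T[s]=\sum_jT_j$ is a flux on $B$ with divergence $s-(\sum s_i)\delta_o$.

\begin{lemma}\label{lem:tree}
Let $\gamma<1$. If the support of $s$ meets $n_j$ dyadic cubes of side $2^j$, then
\begin{equation}\label{level}
 \sum_e|T_{j,e}|^\alpha\lesssim 2^jn_j^{1-\alpha}\|s\|_1^\alpha .
\end{equation}
If the support has at most $\ell^d$ points, $\ell\ge1$, then $\sum_e|T[s]_e|^\alpha\lesssim n\,\omega(\ell)\|s\|_1^\alpha$. Here $\omega(\ell)$ equals $1$, $\log 2\ell$ or $\ell^{\chi-\alpha}$ for $\gamma>\gamma_1$, $\gamma=\gamma_1$ or $\gamma<\gamma_1$, respectively.
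\end{lemma}

\begin{proof}
The paths have length at most $d2^j$, so \eqref{level} follows from the subadditivity of $|t|^\alpha$ and H\"older's inequality. Now sum over $j$, using $n_j\le\min(\ell,2n/2^j)^d$ and $d(1-\alpha)=1+\chi-\alpha$.
\end{proof}

\section{The convex setting}\label{sec:convex}

Let $\gamma\ge1$. For $\gamma>1$ we work in $L^\gamma_+(\Omega)^d$, and for $\gamma=1$ in $\M(\Omega)^d$, where $c_k\d x$ is to be read as a measure. The symbol $\wto$ denotes weak, respectively weak-$*$, convergence. We define $c^h[C]=(c^h_1,\dots,c^h_d)$ by $c^h_k=C_e$ on the cube of side $h$ centered at $x_e$, for each edge $e$ parallel to $\e_k$, and $c_k^h=0$ elsewhere. Let
\[
 \Pu[c]=\sup_{\varphi\in C^\infty(\Omega)}\int_\Omega 2S\varphi-\sum_k(r+c_k)(\partial_k\varphi)^2\d x,\qquad
 E[c]=\Pu[c]+\frac\nu\gamma\sum_k\int_\Omega(r+c_k)^\gamma\d x .
\]
If all $r+c_k$ lie between two positive constants, then $E[c]$ equals \eqref{EHKM}.

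\begin{theorem}\label{thm:convex}
Let $\gamma\ge1$ and $r\ge0$.
\begin{itemize}
\item[(a)] If $c^h[C^h]\wto c$, then $E[c]\le\liminf E^h[C^h]$.
\item[(b)] For every $c$ there are $C^h$ with $c^h[C^h]\wto c$, strongly in $L^\gamma$ if $\gamma>1$, and $E^h[C^h]\to E[c]$.
\item[(c)] We have $\min E^h\to\min E$. Let $C^h$ minimize $E^h$. If $\gamma>1$, then $c^h[C^h]$ converges strongly in $L^\gamma$ to the unique minimizer of $E$. If $\gamma=1$, it is precompact and its limit points minimize $E$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Taking $\Phi_i=\varphi(x_i)$ in \eqref{TD} gives $\Pu[c]\le\liminf\Pu^h[C^h]$. The discrete metabolic term differs by $O(h)$ from the continuum one at $c^h[C^h]$, and the latter is weakly lower semicontinuous.

(b) Extend functions and measures to $\R^d$ by summing their images under the group generated by the reflections in the faces of $\Omega$. Let $R_\delta$ be the convolution of this extension with a radial mollifier of width $\delta$. It has a symmetric kernel on $\Omega\times\Omega$ and preserves constants and mass.

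Suppose first that $c$ is continuous and strictly positive, and put $C^h_e=c_k(x_e)$ for $e$ parallel to $\e_k$. With $p$ from \eqref{EHKM}, let $q_k=-(r+c_k)\partial_kp$. Reflect $q_k$ oddly in $x_k$ and evenly in the other variables, and mollify. The resulting field $q^\delta$ has divergence $R_\delta S$ and zero normal component on $\partial\Omega$. Its averages over the cell faces form a flux whose divergence is $h$ times the cell average of $R_\delta S$. We correct this divergence to $hS^h$ by Lemma \ref{lem:poinc}. Then \eqref{TD} gives
\[
 \limsup_{h\to0}\Pu^h[C^h]^{1/2}\le\Big(\sum_k\int_\Omega\frac{(q_k^\delta)^2}{r+c_k}\d x\Big)^{1/2}+O\big(\|S-R_\delta S\|_{L^2}\big),
\]
and the right-hand side tends to $\Pu[c]^{1/2}$ as $\delta\to0$.

For general $c$, we test $\Pu[c]$ with $R_\delta\varphi$. Since $(\partial_kR_\delta\varphi)^2\le R_\delta\big((\partial_k\varphi)^2\big)$, we obtain
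\[
 \int_\Omega2(R_\delta S)\varphi-\sum_k(r+R_\delta c_k)(\partial_k\varphi)^2\d x\le\Pu[c].
\]
Let $t=\delta+\|S-R_\delta S\|_{L^2}$ and $c^\delta_k=R_\delta c_k+t$. The Poincar\'e inequality gives $\int_\Omega2(S-R_\delta S)\varphi-t|\nabla\varphi|^2\d x\le t$, so $\Pu[c^\delta]\le\Pu[c]+t$. Moreover, $c^\delta\to c$ in the required sense and the metabolic terms converge. A diagonal argument and (a) conclude the proof of (b).

(c) The minimal energies are bounded by (b), so the minimizers are weakly precompact. By (a) and (b), their limit points minimize $E$ and the minima converge. For $\gamma>1$ the functional $E$ is strictly convex. Each of the two terms satisfies (a) separately, hence the metabolic terms converge. Weak convergence and convergence of the norms of $r+c^h_k$ imply strong convergence.
\end{proof}

\section{The concave setting}

From now on $0<\gamma<1$.

\subsection{Reformulation in terms of weighted flux problems}\label{sec:reform}

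The least excess cost of sending a flux $t$ through an edge with metabolic coefficient $w>0$ is
\begin{equation}\label{f}
 f_w(t)=\min_{a\ge r}\Big(\frac{t^2}a+\frac w\gamma(a^\gamma-r^\gamma)\Big)
 =\begin{cases}t^2/r&\mbox{if }t^2<wr^{1+\gamma},\\ \kappa_w|t|^\alpha-wr^\gamma/\gamma&\mbox{otherwise},\end{cases}
\end{equation}
where $\kappa_w=\frac2\alpha w^{1-\alpha/2}$. We write $f=f_1$. The function $f_w$ is continuous, increasing in $|t|$, and a concave function of $t^2$. From \eqref{f} and the subadditivity of $a\mapsto a^\gamma$ we get
\begin{equation}\label{fprop}
 \kappa_w|t|^\alpha-\frac w\gamma r^\gamma\le f_w(t)\le\kappa_w|t|^\alpha,\qquad f_w(t)=wf(t/\sqrt w),\qquad
 f(st)\lesssim(|s|^\alpha+s^2)f(t).
\end{equation}
For $r>0$ we have $f(t)\asymp\min(t^2,|t|^\alpha)$.

\begin{lemma}\label{lem:f}
For any weights $w_e>0$, the map $Q\mapsto(\sum_ef_{w_e}(Q_e))^{1/2}$ satisfies the triangle inequality. Moreover, for all $t_1,\dots,t_J\in\R$,
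\begin{equation}\label{merge}
 f\Big(J^{-(1+\gamma)/2}\sum_{j=1}^Jt_j\Big)\le J^{-\gamma}\sum_{j=1}^Jf(t_j).
\end{equation}
\end{lemma}

\begin{proof}
For $0<\delta<1$ we have $(t+t')^2\le t^2/\delta+t'^2/(1-\delta)$. Concavity in $t^2$ gives $f_w(t+t')\le f_w(t)/\delta+f_w(t')/(1-\delta)$. We sum over the edges and optimize in $\delta$.

For \eqref{merge}, let $a_j=r+C_j$ be optimal for $t_j$, and use their mean $a$ as a competitor on the left. The Cauchy--Schwarz inequality gives $J^{-1-\gamma}(\sum t_j)^2/a\le J^{-\gamma}\sum t_j^2/a_j$. The expression $(r+C)^\gamma-r^\gamma$ is nonincreasing in $r$ and subadditive in $C$, so
\[
 a^\gamma-r^\gamma=J^{-\gamma}\Big(\big(Jr+\textstyle\sum C_j\big)^\gamma-(Jr)^\gamma\Big)\le J^{-\gamma}\sum(a_j^\gamma-r^\gamma).\qedhere
\]
\end{proof}

Let $\W$ be the set of strictly positive continuous functions on $\Omega$. For $w\in\W$ we put
\[
 F^h_w[Q]=\frac{h^d}{\lambda_h}\sum_ef_{w(x_e)}(Q_e).
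\]
By \eqref{f} and \eqref{TD},
\begin{equation}\label{link}
 \frac{\Pu^h[C]}{\lambda_h}+\int w\d m^h[C]\ge F^h_w[Q[C]],\qquad
 \min_C\Big(\frac{\Pu^h[C]}{\lambda_h}+\int w\d m^h[C]\Big)=\min_{\dv Q=hS^h}F^h_w[Q].
\end{equation}
We call a pair $(\Pi,m)$ \emph{attainable} if there are $C^h$ with $m^h[C^h]\wto m$ and $\limsup\Pu^h[C^h]/\lambda_h\le\Pi$.

\begin{proposition}\label{prop:abs}
Let $\mathcal S\subset\M(\Omega)$ have the following properties.
\begin{itemize}
\item[(A)] If $m^h[C^h]\wto m$ and $\Pu^h[C^h]/\lambda_h\to\Pi<\infty$ along a subsequence, then there is $\sigma\in\mathcal S$ such that $\Pi+\int w\d m\ge\int w^\eta\d\sigma$ for all $w\in\W$.
\item[(B)] For all $\sigma\in\mathcal S$ and $w\in\W$, the pair $\big((1-\eta)\int w^\eta\d\sigma,\ \eta w^{\eta-1}\sigma\big)$ is attainable.
\end{itemize}
Then $\E^h$ $\Gamma$-converges on $\M(\Omega)$ to
\[
 \inf_{\sigma\in\mathcal S}\Pi_\sigma[m]+\nu\,m(\Omega),\qquad \Pi_\sigma[m]=(1-\eta)\int(\eta/u)^\mu\d\sigma,
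\]
where $u\sigma$ is the absolutely continuous part of $m$ with respect to $\sigma$. The infimum of the limit is $\nu^\eta\inf_{\sigma\in\mathcal S}\sigma(\Omega)$.
\end{proposition}

\begin{proof}
The set of attainable pairs is closed, by a diagonal argument. It is also stable under $m\mapsto m+m'$ with $m'\ge0$. Indeed, we may approximate $m'$ by measures on the edge midpoints and increase the conductivities accordingly, which does not increase $\Pu^h$. By bounded almost everywhere approximation, (A) and (B) extend to Borel weights $w$ lying between two positive constants.

We have $\sup_{w>0}(w^\eta-wu)=(1-\eta)(\eta/u)^\mu$, with maximizer $w=(\eta/u)^{1/(1-\eta)}$. In (A), take this weight truncated to $[1/n,n]$, except that $w=1/n$ on a $\sigma$-null set carrying the singular part of $m$. Monotone convergence gives $\Pi\ge\Pi_\sigma[m]$, which is the $\liminf$ inequality.

Conversely, let $\Pi_\sigma[m]<\infty$ and let $u_n$ be the truncation of $u$ to $[1/n,n]$. By (B), the pair $(\Pi_\sigma[u_n\sigma],u_n\sigma)$ is attainable. By dominated convergence so is $(\Pi_\sigma[m],u\sigma)$, and hence so is $(\Pi_\sigma[m],m)$. Closedness allows us to take the infimum over $\sigma$. The last claim follows by pointwise minimization in $u$.
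\end{proof}

Note that $\E^h[m]\ge\nu\,m(\Omega)$, so sequences of bounded energy are precompact.

\subsection{Convergence of the energies and of the minimizers ($\gamma>\gamma_1$)}\label{sec:br}

We regard vector measures as $1$-currents and use the following facts.
\begin{itemize}
\item[(F1)] Currents supported in $\Omega$ with bounded mass and boundary mass are precompact in the flat norm $\mathbb F$ \cite[4.2.17]{Fed}.
\item[(F2)] The slices of a flat chain $T$ by the planes $\{x_k=t\}$ satisfy $\int\mathbb F(\langle T,x_k,t\rangle)\d t\le\mathbb F(T)$ \cite[4.3.1]{Fed}.
\item[(F3)] If polyhedral chains have bounded $\alpha$-mass $\int\theta^\alpha$ and converge in the flat norm to a current of finite mass, then the limit is rectifiable. For rectifiable currents of any dimension, including zero, the $\alpha$-mass in an open set is lower semicontinuous under flat convergence \cite[Section 2]{CDMS}.
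\end{itemize}
For almost every $t$, the slice of $q=\theta\tau\Ha|_\Sigma$ has the atoms $\theta(x)\operatorname{sign}\tau_k(x)$ at the points $x\in\Sigma$ with $x_k=t$. For $\psi\in\W$ the area formula gives
\begin{equation}\label{area}
 \int_\Sigma\psi\,\theta^\alpha|\tau_k|\d\Ha=\int_0^1v_{k,\psi}(t)\d t,\qquad v_{k,\psi}(t)=\sum_{x\in\Sigma,\ x_k=t}\psi(x)\theta(x)^\alpha .
\end{equation}

\begin{theorem}\label{thm:br}
Let $\gamma_1<\gamma<1$ and $r\ge0$. Then $\E^h$ $\Gamma$-converges on $\M(\Omega)$ to the functional \eqref{Ebr}, and
\begin{equation}\label{minbr}
 \lim_{h\to0}\min\E^h=\kappa_\nu\min_{q\in\A}\int_\Sigma\theta^\alpha|\tau|_1\d\Ha<\infty .
\end{equation}
Let $C^h$ minimize $E^h$. Along a subsequence, $m^h[C^h]$ converges to a minimizer of \eqref{Ebr}, and the measures $q^h=h^{d-1}\sum_k\sum_{e\parallel\e_k}Q_e[C^h]\,\e_k\Ha|_e$ converge weakly-$*$ to a minimizer in \eqref{minbr}.
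\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:abs} to the measures $\sigma_q=\frac2\alpha\theta^\alpha|\tau|_1\Ha|_\Sigma$, $q\in\A$. Here $\eta=1-\alpha/2$ and $\mu=1/\gamma$, so $\Pi_{\sigma_q}[m]$ is the integral in \eqref{Ebr}. In terms of $I=h^{d-1}Q$ we have $\lambda_h^{-1}h^d|Q_e|^\alpha=h|I_e|^\alpha$ and $\dv I=h^dS^h$.

\smallskip\noindent\textbf{Property (A).}
Let $Q=Q[C^h]$ and define $q^h$ as in the statement. By \eqref{link}, $F_1^h[Q]$ is bounded. All the flux across the boundary of a superlevel set of the pressure is outgoing. Summing \eqref{K} over such sets gives $|I_e|\le\|S^h\|_{L^1}$.

Put $A=\lambda_h^{-1/4}$, and let $T^h$ be the part of $q^h$ on the edges with $|Q_e|>A$. On the other edges $Q_e^2\lesssim A^2f(Q_e)$. By the Cauchy--Schwarz inequality, the mass of $q^h-T^h$ is therefore $O(A\lambda_h^{1/2})=o(1)$. By \eqref{fprop},
\begin{equation}\label{big}
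 F_w^h[Q]\ge(1-o(1))\,\frac2\alpha\sum_{|Q_e|>A}h\,w(x_e)^\eta|I_e|^\alpha .
\end{equation}
Thus $T^h$ has bounded $\alpha$-mass, and also bounded mass because $I$ is bounded. Since $\dv q^h=h^d\sum_iS_i^h\delta_{x_i}$, (F1) provides a subsequence along which $q^h$ and $T^h$ converge in the flat norm to a measure $q$ with $\dv q=S\mathbf 1_\Omega$. By (F3), $q$ is rectifiable.

By (F2), along a further subsequence almost all coordinate slices of $T^h$ converge to those of $q$. We apply (F3) to these slices on the superlevel sets of $\psi=w^\eta$, and integrate over the levels and over $t$. Fatou's lemma, \eqref{area} and \eqref{big} give $\liminf F^h_w[Q]\ge\int w^\eta\d\sigma_q$. Hence $q\in\A$, and (A) follows from \eqref{link}.

\smallskip\noindent\textbf{Property (B).}
Let $q\in\A$. As in the deformation theorem \cite{White}, we project $q$ onto a randomly shifted grid. Let $z$ be uniformly distributed in $(-h/2,h/2)^d$. The planes $\{x_k=jh+z_k\}$, $1\le j<N$, divide $\R^d$ into cells $\Omega_i^z$, $i\in\V$. Let $\Gamma_e$ be the face separating the cells of the two ends of $e\parallel\e_k$, and put
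\[
 I_e=\sum_{x\in\Sigma\cap\Gamma_e}\theta(x)\operatorname{sign}\tau_k(x),\qquad \widetilde S_i=h^{-d}\int_{\Omega_i^z\cap\Omega}S\d x .
\]
Then $\dv I=h^d\widetilde S$ for almost every $z$. To see this, test $\dv q=S\mathbf 1_\Omega$ with $\int\xi(z)\mathbf 1_{\Omega_i^z}\d z$ for test functions $\xi$, and use the area formula. The map $S\mapsto\widetilde S$ is a contraction of $L^1$, so approximation by continuous functions gives $\widetilde S\to S$ in $L^1$, uniformly in $z$. By Lemma \ref{lem:tree}, the correction $I'=T[h^d(S^h-\widetilde S)]$ satisfies $h\sum_e|I'_e|^\alpha\to0$. The flux $Q=h^{1-d}(I+I')$ has divergence $hS^h$, and
\[
 |I_e+I_e'|^\alpha\le Y_e:=|I_e'|^\alpha+\sum_{x\in\Sigma\cap\Gamma_e}\theta(x)^\alpha .
\]
For $v\in L^1(0,1)$, the Riemann sums $h\sum_jv(jh+z_k)$ converge to $\int v$ in the mean with respect to $z$. This is clear for continuous $v$ and follows in general by density. We apply it to $v_{k,\psi}$, for $\psi=1$ and for $\psi$ in a countable dense subset of $\W$. By \eqref{area} we can then choose $z=z(h)$ so that
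\[
 h\sum_eY_e\delta_{x_e}\wto\theta^\alpha|\tau|_1\Ha|_\Sigma=(1-\eta)\sigma_q .
\]
Let $\bar Q_e=h^{1-d}Y_e^{1/\alpha}\ge|Q_e|$, and define $C^h_e$ by $(r+C^h_e)^\gamma-r^\gamma=w(x_e)^{\eta-1}\bar Q_e^\alpha$. Since $(1-\eta)/\gamma=\eta$, we have $m^h[C^h]\wto\eta w^{\eta-1}\sigma_q$. Moreover, $Q_e^2/(r+C^h_e)\le w(x_e)^\eta\bar Q_e^\alpha$, so \eqref{TD} gives (B).

\smallskip\noindent\textbf{Minimizers.}
The flux $T[hS^h]$ shows, by Lemma \ref{lem:tree} and \eqref{link}, that $\min\E^h$ is bounded. Hence the minima converge to $\nu^\eta\inf_{q\in\A}\sigma_q(\Omega)$, and limit points of $m^h[C^h]$ minimize \eqref{Ebr}. The proof of (A) with $w=\nu$ shows that the limit of $q^h$ attains this infimum.
\end{proof}

\subsection{The cell problem ($\gamma\le\gamma_1$)}\label{sec:cell}

Let $\gamma\le\gamma_1$, and define $\lambda_\eps$ for all small $\eps>0$ by Table \ref{tab}. For $\gamma<\gamma_1$ we have $\zeta>2\gamma$, and therefore $\beta<\chi=\zeta/(1+\gamma)$. For $\gamma=\gamma_1$ we have $\zeta=2\gamma$ and $\beta=\alpha=\chi=2\zeta/(2+\zeta)$. In all cases,
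\begin{equation}\label{scales}
 \eps^\chi=o(\lambda_\eps),\qquad\eps\le\lambda_\eps,\qquad\lambda_{t\eps}/\lambda_\eps\to t^\beta\quad\mbox{as }\eps\to0,\mbox{ for }t>0.
\end{equation}

Let $B_n=\{0,\dots,n-1\}^d$. We minimize $n^{-d}\sum_ef(Q_e)$ over fluxes on $B_n$ under two different constraints:
\begin{itemize}
\item $G_n(\eps)$ is the minimum subject to $\dv Q=\eps$ on $B_n\setminus\{0\}$;
\item $g_n(\eps)$ is the minimum subject to $\dv Q=\eps$ on $\{1,\dots,n-2\}^d$.
\end{itemize}
Thus the box is drained through one corner or through its whole boundary, and $g_n\le G_n$. We write $G_n^0$ and $g_n^0$ for the values at $r=0$, $\eps=1$. For $r=0$ both minima are homogeneous of degree $\alpha$ in $\eps$.

Tile $B_{\ell n}$ by copies of $B_n$, and drain their corners by the optimal flux for $G_\ell^0$, dilated by $n$ and multiplied by $\eps n^d$. By \eqref{fprop} and Lemma \ref{lem:f},
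\begin{equation}\label{tile}
 G_{\ell n}(\eps)^{1/2}\le G_n(\eps)^{1/2}+\big(\eps^\alpha n^{\alpha-\chi}G_\ell^0\big)^{1/2}.
\end{equation}
For $r=0$ this also holds without the square roots, since $f$ is then subadditive. The next two lemmas are explicit constructions, carried out in the Appendix.

\begin{lemma}\label{lem:cantor}
Let $r>0$. For small $\eps$ there is an integer $L=L(\eps)=o(1/\eps)$ with
\[
 \eps^2L^2+G_L(\eps)+\eps^\alpha L^{\alpha-\chi}\lesssim\eps^\beta .
\]
If $\gamma>\gamma_2$, one can take $L\asymp\eps^{\beta/2-1}$.
\end{lemma}

\begin{lemma}\label{lem:glue}
Let $\eps\to0$ and $n\asymp1/\eps$. Then there are $n'\le n$ with $n'/n\to1$ and
\[
 G_{n'}(\eps)^{1/2}\le(1+o(1))\,g_n(\eps)^{1/2}+o(\lambda_\eps^{1/2}).
\]
\end{lemma}

\begin{proposition}\label{prop:cell}
There is $K=K(d,\gamma,r)\in(0,\infty)$ with the following property. If $\eps\to0$ and $n\asymp1/\eps$, then there are $n'\le n$ with $n'/n\to1$ and
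\begin{equation}\label{cell}
 \limsup\frac{G_{n'}(\eps)}{\lambda_\eps}\le K\le\liminf\frac{g_n(\eps)}{\lambda_\eps}.
\end{equation}
Moreover, $K(d,\gamma_1,r)=\frac{d-1}{2d}K(d,\gamma_1,0)$ for every $r>0$.
\end{proposition}

\begin{proof}
\textbf{The case $\gamma<\gamma_1$.}
Consider random fluxes $Q$ on $\Z^d$ with translation invariant law and $\dv Q\equiv\eps$. Let $g(\eps)$ be the infimum, over these, of the expectation of $\sum_kf(Q_{(0,\e_k)})$. The function $g$ is nondecreasing. It is positive, since some edge at each node carries at least $\eps/2d$.

Restriction to $B_n$ gives $g_n\le g$. Conversely, extend a minimizer for $g_n$ by zero and move the origin to a uniformly chosen node of $B_n$. Along a subsequence with bounded $g_n$ the resulting laws are tight, because $f(t)\to\infty$ as $|t|\to\infty$. Any limit law is translation invariant and has divergence $\eps$. Thus $g\le\liminf_ng_n$, by lower semicontinuity. Lemma \ref{lem:tree} gives $G_\ell^0\lesssim1$, so letting $\ell\to\infty$ in \eqref{tile} yields
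\begin{equation}\label{sandwich}
 g_n(\eps)^{1/2}\le g(\eps)^{1/2}\le G_n(\eps)^{1/2}+O\big((\eps^\alpha n^{\alpha-\chi})^{1/2}\big)\qquad\mbox{for all }n,\eps .
\end{equation}

We claim that $g(\eps)/\eps^\beta$ has a limit $K\in(0,\infty)$ as $\eps\to0$. For $r=0$ the ratio is constant, so let $r>0$. The ratio is bounded for small $\eps$, by \eqref{sandwich} and Lemma \ref{lem:cantor}. We show that, for some $b>0$,
\begin{equation}\label{mono}
 g(\eps\ell^b)\le\ell^{b\beta}g(\eps)\qquad\mbox{for all }\eps>0,\ \ell\in\mathbb N .
\end{equation}

Let $\gamma>\gamma_2$. We \emph{coarse-grain} an admissible flux by the factor $\ell$. That is, we contract the blocks $\ell y+B_\ell$, $y\in\Z^d$, to nodes, add the $J=\ell^{d-1}$ fluxes between adjacent blocks, and multiply by $J^{-(1+\gamma)/2}$. The new flux has translation invariant law and divergence $\eps\ell^{1+\zeta/2}$. By \eqref{merge}, the expected cost is multiplied by at most $J^{1-\gamma}=\ell^\zeta$. This is \eqref{mono} with $b=1+\zeta/2$.

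Let $\gamma<\gamma_2$. Applying the reflection $x\mapsto-x$ with probability $1/2$ preserves the divergence and the cost, and makes the law of each $Q_e$ symmetric. Take $\ell$ independent copies $Q^1,\dots,Q^\ell$ of the resulting flux. Given the values $|Q^j_e|$, the conditional mean of $(\sum_jQ_e^j)^2$ is $\sum_j(Q_e^j)^2$. Since $f$ is concave in $t^2$ and $f(0)=0$, the conditional mean of $f(\sum_jQ^j_e)$ is at most $\sum_jf(Q^j_e)$. This is \eqref{mono} with $b=\beta=1$.

Now fix $\eps_0>0$, and let $\ell$ be the least integer with $\eps\ell^b\ge\eps_0$. As $\eps\to0$ we have $\eps\ell^b\to\eps_0$, so \eqref{mono} gives $\liminf g(\eps)/\eps^\beta\ge g(\eps_0)/\eps_0^\beta$. Hence the ratio converges to its supremum, which proves the claim.

For $n\asymp1/\eps$ we have $\eps^\alpha n^{\alpha-\chi}\asymp\eps^\chi=o(\lambda_\eps)$. Lemma \ref{lem:glue} and \eqref{sandwich}, applied to $n$ and $n'$, now show that both ratios in \eqref{cell} tend to $K$.

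\smallskip\noindent\textbf{The case $\gamma=\gamma_1$, $r=0$.}
Put $K_0=\inf_{\ell\ge2}G_\ell^0/\log\ell$. Tiling gives $G^0_{\ell n}\le G_n^0+G_\ell^0$. Fix $\ell\ge2$, and let $j$ be the least integer with $\ell^j\ge n\log n$. Packing $B_{\ell^j}$ with disjoint copies of $B_n$ gives
\[
 g_n^0\le(1+o(1))\,g^0_{\ell^j}\le(1+o(1))\,jG^0_\ell .
\]
Thus $\limsup g_n^0/\log n\le K_0$. On the other hand $G_{n'}^0\ge K_0\log n'$. By Lemma \ref{lem:glue} with $\eps=1/n$,
\begin{equation}\label{crit0}
 g_n^0/\log n\to K_0,\qquad G_{n'}^0/\log n\to K_0 .
\end{equation}

It remains to show $K_0>0$. Let $Q$ be optimal for $g_n^0$, and let $t\in[8,n]$ be a power of two. The box $B_n$ contains $\gtrsim(n/t)^d$ disjoint cubes of side $t$. In each of them, the concentric cubes of side $t-2j$, $1\le j\le t/4$, emit a flux of at least $(t/2)^d$, through pairwise disjoint sets of edges. Hence
\[
 \sum_et^{-1}\min(|Q_e|,t^d)\gtrsim n^d .
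\]
We sum over $t$ and use $\sum_tt^{-1}\min(x,t^d)\lesssim x^{1-1/d}=x^\alpha$. This gives $g_n^0\gtrsim\log n$.

\smallskip\noindent\textbf{The case $\gamma=\gamma_1$, $r>0$.}
For the upper bound, take $L\asymp\eps^{\alpha/2-1}$ from Lemma \ref{lem:cantor}, so that $\log(n/L)\sim\frac\alpha2\log(1/\eps)$. By \eqref{crit0} there is $\ell\le n/L$ with $\ell\sim n/L$ and $G_\ell^0\sim K_0\log(n/L)$. Since $G_L(\eps)\lesssim\eps^\alpha$, \eqref{tile} gives $G_{\ell L}(\eps)\le(\frac\alpha2K_0+o(1))\lambda_\eps$.

For the lower bound, take $L=\lceil\eps^{\alpha/2-1}\rceil$ and $\ell=\lfloor n/L\rfloor-2$, and let $Q$ be optimal for $g_n(\eps)$. For $z\in\{1,\dots,L\}^d$, the blocks $z+Ly+B_L$, $y\in B_\ell$, lie in the interior of $B_n$. A given edge joins two blocks for at most a fraction $1/L$ of the shifts $z$. So for some $z$ the edges between blocks cost at most $n^dg_n(\eps)/L$. Coarse-graining yields a flux on $B_\ell$ with interior divergence $\eps'=\eps L^{1+\gamma}\to1$, and \eqref{merge} gives
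\[
 g_\ell(\eps')\le(n/\ell)^dL^{-1-(d-1)\gamma}g_n(\eps)=(1+o(1))\,\eps^{-\alpha}g_n(\eps).
\]
By \eqref{fprop} and \eqref{crit0}, $g_\ell(\eps')\ge(\eps')^\alpha g_\ell^0-dr^\gamma/\gamma=(\frac\alpha2K_0+o(1))\log(1/\eps)$. Thus \eqref{cell} holds with $K=\frac\alpha2K_0=\frac{d-1}{2d}K_0$.
\end{proof}

\subsection{Convergence of the energies and of the minimizers ($\gamma\le\gamma_1$)}\label{sec:loc}

We first show that a source of small $L^2$-norm can be drained at a cost that is small on the scale $\lambda_h$.

\begin{lemma}\label{lem:rough}
For small $h$ and every $s:\V\to\R$ there is a flux $Q$ with $\dv Q=hs$ on $\V\setminus\{0\}$ and
$F_1^h[Q]\lesssim\|s\|_{L^2}^\alpha+\|s\|_{L^2}^2$, uniformly in $s$ and $h$.
\end{lemma}

\begin{proof}
If $r=0$ or $\gamma=\gamma_1$, take $Q=T[hs]$. By Lemma \ref{lem:tree}, $h^d\sum_ef(Q_e)\lesssim h^\chi\omega(N)\|s\|_{L^1}^\alpha\lesssim\lambda_h\|s\|^\alpha_{L^2}$.

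Otherwise, take $L=L(h)$ from Lemma \ref{lem:cantor}. Partition $\V$ into boxes $B$ with sides between $L$ and $2L$, and choose a cube of side $L$ in each. Put $s_B=L^{-d}\sum_{i\in B}s_i$, so that $(hL)^d\sum_Bs_B^2\lesssim\|s\|_{L^2}^2$. We add three fluxes, and estimate $h^d\sum_ef$ for each of them.
\begin{itemize}
\item By Lemma \ref{lem:poinc}, redistribute the source in $B$ to the constant $hs_B$ on the chosen cube. Since $f(t)\le t^2/r$, the cost is $\lesssim h^2L^2\|s\|_{L^2}^2$.
\item Drain each cube to its corner with $s_B$ times the optimal flux for $G_L(h)$. By \eqref{fprop} and H\"older's inequality, the cost is $\lesssim G_L(h)(\|s\|_{L^2}^\alpha+\|s\|_{L^2}^2)$.
\item Drain the at most $(N/L)^d$ corners with the tree flux. By Lemma \ref{lem:tree}, the cost is $\lesssim h^\alpha L^{\alpha-\chi}\|s\|_{L^2}^\alpha$.
\end{itemize}
The claim follows from Lemmas \ref{lem:f} and \ref{lem:cantor}.
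\end{proof}

\begin{proposition}\label{prop:min}
For every $w\in\W$,
\[
 \lim_{h\to0}\ \min_{\dv Q=hS^h}F_w^h[Q]=K\int_\Omega w^\eta|S|^\beta\d x .
\]
\end{proposition}

\begin{proof}
For any $s:\V\to\R$, let $X_h(s)$ be the square root of the minimum of $F_w^h$ subject to $\dv Q=hs$ on $\V\setminus\{0\}$. For $s=S^h$ this is the constraint in the statement, by \eqref{assS}. Lemmas \ref{lem:f} and \ref{lem:rough} give
\begin{equation}\label{cont}
 |X_h(s)-X_h(s')|\lesssim\|s-s'\|_{L^2}^{\alpha/2}+\|s-s'\|_{L^2}.
\end{equation}
Moreover, $f_w\le f_{w'}\le(w'/w)f_w$ for $w\le w'$. It therefore suffices to prove $X_h(s)^2\to K\int w^\eta|S|^\beta$ when $s_i=S(x_i)$, and $S\ne0$ and $w$ are constant on each cube of a partition of $\Omega$ into $\ell^d$ equal cubes. No mass balance is required here.

Each of these cubes contains a copy of $B_n$ with $n=\lfloor N/\ell\rfloor$. By \eqref{fprop}, the edges of this copy contribute at least
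\[
 \lambda_h^{-1}(hn)^d\,w\,g_n(\eps),\qquad\eps=h|S|/\sqrt w,
\]
to $F_w^h$. By \eqref{cell} and \eqref{scales}, the lower limit of this quantity is at least $K\ell^{-d}w^\eta|S|^\beta$. Summing over the cubes gives the lower bound.

For the upper bound, replace $s$ by zero outside a copy of $B_{n'}$ in each cube, with $n'$ from Proposition \ref{prop:cell}. By \eqref{cont}, this changes $X_h$ by $o(1)$. On each copy use $\pm\sqrt w$ times the optimal flux for $G_{n'}(\eps)$, which contributes at most $K\ell^{-d}w^\eta|S|^\beta+o(1)$. Finally, join the $\ell^d$ corners to the node $0$ by paths of length at most $dN$, each carrying a flux $O(h^{1-d})$. These paths have $F_w^h=O(h^\chi/\lambda_h)=o(1)$, and we conclude by Lemma \ref{lem:f}.
\end{proof}

\begin{theorem}\label{thm:loc}
Let $0<\gamma\le\gamma_1$ and $r\ge0$, with $\gamma\ne\gamma_2$ if $r>0$. Let $K$ be the constant of Proposition \ref{prop:cell}. Then $\E^h$ $\Gamma$-converges on $\M(\Omega)$ to the functional \eqref{Eloc}, with $K_*=(1-\eta)\eta^\mu K^{1+\mu}$ and $0/0=0$. For every sequence $C^h$ of global minimizers of $E^h$,
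\[
 E^h[C^h]=\frac\nu\gamma h^d|\Ed|r^\gamma+\lambda_h\Big(K\nu^{1-\beta/2}\int_\Omega|S|^\beta\d x+o(1)\Big),\qquad
 m^h[C^h]\wto\eta K\nu^{-\beta/2}|S|^\beta\d x .
\]
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:abs} to the single measure $\sigma=K|S|^\beta\d x$. Since $\beta(1+\mu)=2$, $\Pi_\sigma[m]$ is the first term of \eqref{Eloc}. Property (A) follows from \eqref{link} and Proposition \ref{prop:min}.

To prove (B), fix $w\in\W$ and let $C^h$ attain the minimum in \eqref{link}. The pairs $(\Pu^h[C^h]/\lambda_h,m^h[C^h])$ are precompact. By Proposition \ref{prop:min}, every limit point $(\Pi,m)$ satisfies
\[
 \Pi+\int\widetilde w\d m\ge\int\widetilde w^\eta\d\sigma\qquad\mbox{for all }\widetilde w\in\W,
\]
with equality for $\widetilde w=w$. Take $\widetilde w=w+t\psi$ with $\psi$ continuous, and differentiate at $t=0$. We find $m=\eta w^{\eta-1}\sigma$, and then $\Pi=(1-\eta)\int w^\eta\d\sigma$. This proves (B).

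Pointwise minimization shows that $\eta\nu^{\eta-1}\sigma$ is the only minimizer of \eqref{Eloc}. The remaining claims follow from $\Gamma$-convergence and compactness.
\end{proof}

\begin{remark}
In the setting of \cite{HKM}, namely $d=2$ and $r>0$, the energy scale $\lambda_h$ is $h^{(1-\gamma)/(1+\gamma)}$ for $1/3<\gamma<1$, $h^{1/2}\log(1/h)$ for $\gamma=1/3$, and $h^{2(1-\gamma)/(3-\gamma)}$ for $\gamma<1/3$. In the first case the background conductivity has no effect on the limit. In the second, any $r>0$ divides the limiting minimal energy by four. In the third it changes the order of magnitude.
\end{remark}

\begin{remark}\label{rem:open}
The proof of Lemma \ref{lem:cantor} needs a dimension strictly between $d-2$ and $1/(1-\alpha)$. These two numbers coincide exactly when $\gamma=\gamma_2$, which is possible only for $d\ge4$. For $r>0$ we expect the scale $h\log(1/h)$ at this exponent, but we have not proved a limit theorem there.
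\end{remark}

\section{Appendix}

We give the two constructions used in Section \ref{sec:cell}.

\subsection{Proof of Lemma \ref{lem:cantor}}
The background carries the material to a Cantor set, and a tree collects it from there. Let $L=2^J$ and $M=\eps L^d$. Fix $D$ strictly between $d-2$ and $1/(1-\alpha)$. Since $\gamma\le\gamma_1$, we have $0<D<d$.

We construct sets $B_L=A_J\supset\dots\supset A_0$, where $A_j$ is a union of $n_j$ dyadic cubes of side $2^j$. To obtain $A_j$, keep one child of each cube of $A_{j+1}$ if $n_{j+1}\ge(L/2^j)^D$, and keep all children otherwise. By induction,
\[
 (L/2^j)^D\le n_j\le2^d(L/2^j)^D .
\]
Let $\pi_j$ be the uniform probability vector on $A_j$. Then $\|\pi_{j+1}\|_2^2\le\|\pi_j\|_2^2\le L^{-D}2^{j(D-d)}$, and $\pi_{j+1}-\pi_j$ has zero sum on each dyadic cube of side $2^{j+1}$. We apply Lemma \ref{lem:poinc} on these cubes and sum over $j$. This gives a flux $Q$ with $\dv Q=\eps-M\pi_0$, and $Q+T[M\pi_0]$ is admissible for $G_L(\eps)$. By Lemma \ref{lem:poinc} and \eqref{level},
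\[
 \|Q\|_2\lesssim ML^{-D/2}\sum_{j<J}2^{j(D+2-d)/2},\qquad
 \sum_e|T[M\pi_0]_e|^\alpha\lesssim M^\alpha L^{D(1-\alpha)}\sum_{j<J}2^{j(1-D(1-\alpha))}.
\]
We use $f(t)\le t^2/r$ for the first flux and $f(t)\lesssim|t|^\alpha$ for the second.

If $\gamma>\gamma_2$, then $d-2<D<1/(1-\alpha)$, and both sums are dominated by their last terms. Hence
\[
 G_L(\eps)\lesssim L^{-d}\big(M^2L^{2-d}+M^\alpha L\big)=\eps^2L^2+\eps^\alpha L^{\alpha-\chi}.
\]
Choose $L\asymp\eps^{-2/(2+\zeta)}=\eps^{\beta/2-1}$. Since $\chi-\alpha=(\zeta-2\gamma)/(1+\gamma)$, both terms are of order $\eps^\beta$.

If $\gamma<\gamma_2$, then $1/(1-\alpha)<D<d-2$, and both sums are bounded. Choose $L\asymp\eps^{-1/(d-D)}$, so that $M\asymp L^D$. Both costs are $O(M)$, and therefore $G_L(\eps)\lesssim\eps$. Finally, $\eps^2L^2\lesssim\eps$ because $d-D>2$, and $\eps^\alpha L^{\alpha-\chi}=\eps LM^{\alpha-1}\lesssim\eps$ because $D(1-\alpha)>1$. \qed

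\subsection{Proof of Lemma \ref{lem:glue}}
Let $Q$ be optimal for $g_n(\eps)$. For $1\le t\le\sqrt n$, the sets of edges joining $B'=\{t,\dots,n-1-t\}^d$ to its complement are pairwise disjoint. We choose $t$ such that these edges cost $\lesssim n^{d-1/2}g_n(\eps)$, and put $n'=n-2t$.

Contract the complement of $B'$ to a single node. Among the fluxes $Q'$ on the resulting graph with $\dv Q'=\eps$ on $B'$ and $|Q'_e|\le|Q_e|$, take one that minimizes $\sum_e|Q'_e|$. It has no directed cycle. It follows that no edge carries flux into $B'$. Indeed, every node of $B'$ has an outgoing edge, so such an edge could be continued until a directed cycle closes.

Let $s_i\ge0$ be the flux from $i\in B'$ to the complement. Then $s$ is supported on the boundary nodes of $B'$, and
\[
 \|s\|_1=\eps(n')^d\lesssim n^{d-1},\qquad\sum_if(s_i)\lesssim n^{d-1/2}g_n(\eps).
\]
The restriction of $Q'$ to $B'$ has divergence $\eps-s$ and cost at most $n^dg_n(\eps)$. Adding $T[s]=\sum_jT_j$ makes it admissible for $G_{n'}(\eps)$.

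Fix $J$. The flux $\sum_{j<J}T_j$ stays inside the dyadic cubes of side $2^J$, and in each of them it is bounded by $J$ times the sum of $s$ over the cube. By \eqref{fprop}, its cost is at most a constant depending on $J$ times $\sum_if(s_i)$, which is $o(n^dg_n(\eps))$. For $j\ge J$ we use \eqref{level} with $n_j\lesssim(n/2^j)^{d-1}$, and get $\sum_e|T_{j,e}|^\alpha\lesssim n^{d-1}2^{j(1-\chi)}$. By Lemma \ref{lem:f},
\[
 G_{n'}(\eps)^{1/2}\le(1+o(1))\,g_n(\eps)^{1/2}+O\big(Z_J^{1/2}\big),\qquad Z_J=\eps\sum_{J\le j\le\log_2n}2^{j(1-\chi)},
\]
where the constant in the last term does not depend on $J$.

If $\chi<1$, then $Z_J\lesssim\eps^\chi=o(\lambda_\eps)$. If $\chi=1$, then $\beta<1$ and $Z_J\lesssim\eps\log(1/\eps)=o(\lambda_\eps)$. If $\chi>1$, then $Z_J\lesssim2^{-J(\chi-1)}\lambda_\eps$ by \eqref{scales}, and we let $J$ tend to infinity sufficiently slowly. \qed

\begin{thebibliography}{99}

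\bibitem{AHN} A. Alkhaled, J. Haskovec and K. Nik: \emph{Optimal transportation networks with non-Newtonian flows.} arXiv:2612.24244 (2026).

\bibitem{AH} N. J. Alves and J. Haskovec: \emph{A duality approach to the dense graph limit for biological transportation networks.} arXiv:2606.04129 (2026).

\bibitem{OCN} P. Balister, J. Balogh, E. Bertuzzo, B. Bollob\'as, G. Caldarelli, A. Maritan, R. Mastrandrea, R. Morris and A. Rinaldo: \emph{River landscapes and optimal channel networks.} Proc. Natl. Acad. Sci. USA 115 (2018), 6548--6553.

\bibitem{BeM} M. Bellettini and A. Marchese: \emph{A model of anisotropic branched optimal transport.} arXiv:2604.17123 (2026).

\bibitem{BM} S. Bohn and M. O. Magnasco: \emph{Structure, scaling, and phase transition in the optimal transport network.} Phys. Rev. Lett. 98 (2007), 088702.

\bibitem{BHMR} M. Burger, J. Haskovec, P. Markowich and H. Ranetbauer: \emph{A mesoscopic model of biological transportation networks.} arXiv:1806.00120 (2018).

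\bibitem{BS} G. Buttazzo and F. Santambrogio: \emph{Asymptotical compliance optimization for connected networks.} Netw. Heterog. Media 2 (2007), 761--777.

\bibitem{CDMS} M. Colombo, A. De Rosa, A. Marchese and S. Stuvard: \emph{On the lower semicontinuous envelope of functionals defined on polyhedral chains.} Nonlinear Anal. 163 (2017), 201--215; arXiv:1703.01938.

\bibitem{DM} G. Dal Maso: \emph{An Introduction to $\Gamma$-Convergence.} Birkh\"auser (1993).

\bibitem{DS} G. Devillanova and S. Solimini: \emph{On the dimension of an irrigable measure.} Rend. Semin. Mat. Univ. Padova 117 (2007), 1--49.

\bibitem{Fed} H. Federer: \emph{Geometric Measure Theory.} Springer (1969).

\bibitem{HKM} J. Haskovec, L. M. Kreusser and P. Markowich: \emph{Rigorous continuum limit for the discrete network formation problem.} Comm. PDE 44 (2019); arXiv:1808.01526.

\bibitem{HMP} J. Haskovec, P. Markowich and G. Pilli: \emph{Tensor PDE model of biological network formation.} arXiv:2111.03889 (2021).

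\bibitem{HMZ} J. Haskovec, P. Markowich and S. Zampini: \emph{Gradient flows for the $p$-Laplacian arising from biological network models: a novel dynamical relaxation approach.} arXiv:2510.15379 (2025).

\bibitem{HC} D. Hu and D. Cai: \emph{Adaptation and optimization of biological transport networks.} Phys. Rev. Lett. 111 (2013), 138701.

\bibitem{PP} P. Pegon and M. Petrache: \emph{Optimal quantization with branched optimal transport distances.} arXiv:2309.08677 (2023).

\bibitem{White} B. White: \emph{The deformation theorem for flat chains.} Acta Math. 183 (1999), 255--271.

\bibitem{Xia} Q. Xia: \emph{Optimal paths related to transport problems.} Commun. Contemp. Math. 5 (2003), 251--279.

\end{thebibliography}
\end{document}
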